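\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}

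\begin{document}

\title{The Kernel Matrix Determines the Risk of\\ Kernel Ridgeless Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liang and Rakhlin bounded the risk of the minimum-norm kernel interpolant by a function of the observed design. Their theorem concerns inner-product kernels and inputs that are linear images of independent coordinates, in dimension proportional to the sample size. We replace it by a two-sided estimate, with leading constant one, that holds for every bounded kernel, every input distribution and every dimension. The main term is an explicit function of the inverse kernel matrix. Up to logarithms, the root of the risk is determined within $\sqrt{(M/n)(\sigma^2/\lambda_{\min}+\|f_*\|_{\cH}^2)}$, where $M$ bounds the kernel and $\lambda_{\min}$ is the smallest eigenvalue of the observed kernel matrix. We prove that no statistic is more accurate, again up to logarithms. As a consequence, when $M/\lambda_{\min}$ is bounded, the error due to interpolating noise vanishes exactly when the kernel matrix is close in normalized Frobenius norm to a diagonal matrix plus a matrix of rank $o(n)$.
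\end{abstract}

\section{Introduction}

Least squares in a reproducing kernel Hilbert space (RKHS) $\cH$ is usually run with a penalty,
\begin{align}
\min_{f\in\cH}\ \sum_{i=1}^n (f(x_i)-y_i)^2+\lambda\|f\|_{\cH}^2 .
\end{align}
As $\lambda\to0$ the solution fits the noisy labels exactly, and yet it often predicts well. \citet{LR20} explained this by implicit regularization: in high dimension, the curvature of the kernel adds a multiple of the identity to the kernel matrix. Their main theorem is an upper bound on the risk that can be computed from the design, so it can certify that interpolation works on a given data set.

This certificate has two limitations. First, it is valid only if the whitened inputs have independent coordinates, the dimension $d$ is comparable to $n$, and the kernel is a smooth function of the inner product. The independence assumption, whose relaxation was left open, is implausible for the image data that motivated the result. Second, the bound is one-sided, and it does not tend to zero unless the implicit regularization does.

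We remove both limitations. Let $A$ be the inverse of the kernel matrix, and put
\begin{align}
\label{eq:vhat}
\hv:=\frac1n\sum_{i=1}^n\sum_{j\ne i}\Big(\frac{A_{ij}}{A_{ii}}\Big)^2 .
\end{align}
Suppose that the kernel is bounded by $M$ and the noise has variance $\sigma^2$. We show that, whatever the input distribution, with high probability
\begin{align*}
\sqrt{\text{risk}}=\sigma\sqrt{\hv}\ \pm\ \widetilde O\left(\sqrt{\frac Mn\big(\sigma^2\|A\|_{\rm op}+\|f_*\|_{\cH}^2\big)}\right),
\end{align*}
where $\widetilde O$ hides logarithms. We also show that no function of the data has a smaller error, apart from those logarithms.

The quantity $\hv$ comes from the classical leave-one-out formula. The work lies in proving that it concentrates, at the optimal rate, when there is no penalty and no model for the inputs. The main step is a bound on the influence of one observation. Deleting a sample point changes the \emph{sum} of the leave-one-out posterior variances at all other points by at most $M$ times a power of a logarithm, however small the regularization is (Lemma~\ref{lem:influence}).

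\subsection{Literature Review}

The proof of \citet{LR20} uses the linearization of kernel matrices due to \citet{EK10}. For $d\asymp n$, the bound was refined by \citet{LLS21}, and \citet{BMR21} found the exact asymptotics for independent coordinates. Sample sizes polynomial in $d$ were treated by \citet{LRZ20}, \citet{GMMM21}, \citet{MMM22} and \citet{ZLL24}. Recent extensions cover product kernels \citep{ZLCL26} and Gaussian inputs with power-law covariance \citep{RWL26}. \citet{BS24} carried the linear theory of \citet{BLLT20} over to general kernels. Their upper bounds involve uniform bounds on sums of squared eigenfunctions and the conditioning of the high-frequency part of the kernel matrix. All these works place assumptions on the inputs or on the eigenfunctions.

Closest to our result is the work on estimating the risk from the sample. \citet{JSSHG20} studied such an estimator under a Gaussian feature model, and \citet{PWRT21} proved consistency of cross-validation for high-dimensional linear ridge regression. The strongest result we know for kernel interpolation is that of \citet{MS24} on generalized cross-validation. It assumes concentration of linear and quadratic forms in the leading eigenfunctions, and that the rest of the kernel matrix is close to a multiple of the identity. Its error bound, relative to the test error including the noise, is at best of order $n^{-1/2}$ and carries the inverse sixth power of the implicit regularization. We need neither assumption, we resolve risks down to order $1/n$, and the inverse regularization enters our remainder linearly. On the other hand, several of the papers above identify the bias for targets outside $\cH$, where we give only an upper bound (Remark~\ref{rem:misspecified}).

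The leave-one-out formula for interpolation is standard in kriging \citep{D83}. Leave-one-out quantities were used to study interpolating kernel machines by \citet{RRP20} and \citet{BHL22}. General guarantees for leave-one-out estimates rest on algorithmic stability \citep{BE02,L25}. The usual uniform stability bound for kernel ridge regression is of order $M/\lambda$, and it is uninformative in the range $\lambda\le M$ that matters here.

\section{Preliminaries}

\subsection{Problem Formulation}

Let $(x_i,y_i)$, $1\le i\le n$, with $n\ge2$, be i.i.d.\ copies of a pair $(\mathbf x,\mathbf y)\in\Omega\times\mathbb R$, where $\Omega$ is a measurable space. Let $\mu$ be the law of $\mathbf x$, and let $K$ be a measurable positive semidefinite kernel with separable RKHS $\cH$. Write
\[
f_*(x)=\E[\mathbf y\mid \mathbf x=x],\qquad \sigma^2(x)=\mathrm{Var}(\mathbf y\mid\mathbf x=x).
\]
As in \citet{LR20}, we assume $f_*\in\cH$. Let $X=(x_1,\dots,x_n)$, let $Y$ be the vector of labels, and let $\KK=[K(x_i,x_j)]_{ij}$. When $\KK$ is invertible, put $A=\KK^{-1}$. The interpolant of least $\cH$-norm and its risk given the design are
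\begin{align}
\widehat f(x)=K(x,X)AY,\qquad \cR:=\E_{Y|X}\|\widehat f-f_*\|^2_{L^2_\mu}.
\end{align}

\subsection{Notation and Background on RKHS}
\label{sec:notation}

The letters $c,C$ denote positive universal constants, and $^*$ denotes the adjoint. We write $K_x=K(x,\cdot)\in\cH$. For $I\subseteq[n]$, let $X_I$ be the corresponding subsample and $\KK_I$ its kernel matrix. The sets $[n]\setminus\{i\}$ and $[n]\setminus\{i,j\}$ are abbreviated to $-i$ and $-ij$.

The interpolant built from $X_I$ predicts at $x$ with the weight vector $w_I(x)=\KK_I^{-1}K(X_I,x)$. We write $w=w_{[n]}$. Block inversion and the inequality $K(x,X_I)\KK_I^{-1}K(X_I,x)\le K(x,x)$ give
\begin{align}
\label{eq:weights}
w_{-i}(x_i)=\Big(-\frac{A_{ij}}{A_{ii}}\Big)_{j\ne i},\qquad \|w_I(x)\|^2\le \frac{K(x,x)}{\lambda_{\min}(\KK)} .
\end{align}

Given a measurable function $r:\Omega\to(0,\infty)$, define
\begin{align}
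K_I(x,x')=K(x,x')-K(x,X_I)\big[\KK_I+\diag(r(x_i))_{i\in I}\big]^{-1}K(X_I,x'),\qquad p_I(x)=K_I(x,x).
\end{align}
This is the posterior covariance of a Gaussian process with covariance $K$ that is observed at the points $x_i$, $i\in I$, with independent errors of variance $r(x_i)$. Hence $0\le p_I(x)\le K(x,x)$, and $p_I$ increases with $r$. One more observation, at $x_j$ with $j\notin I$, gives
\begin{align}
\label{eq:update}
K_{I\cup\{j\}}(x,x')=K_I(x,x')-g_{I,j}(x)g_{I,j}(x'),\qquad g_{I,j}:=\frac{K_I(\cdot,x_j)}{\sqrt{r(x_j)+p_I(x_j)}} .
\end{align}
By the Woodbury identity, $K_I(\cdot,x)=QK_x$ with $Q=(\Id+\sum_{i\in I}K_{x_i}K_{x_i}^*/r(x_i))^{-1}$. Therefore
\begin{align}
\label{eq:gnorm}
\|g_{I,j}\|_{\cH}^2+\sum_{i\in I}\frac{g_{I,j}(x_i)^2}{r(x_i)}=\langle g_{I,j},Q^{-1}g_{I,j}\rangle_{\cH}=\frac{p_I(x_j)}{r(x_j)+p_I(x_j)}\le1 .
\end{align}

\section{Main Result}
\label{sec:main}

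We make two assumptions.
\begin{enumerate}[label={\bf (H.\arabic*)},leftmargin=*]
\item Bounded kernel: $K(x,x)\le M$ for all $x\in\Omega$.
\item Bounded noise variance: $\sigma^2(x)\le\sigma^2$ for all $x\in\Omega$.
\end{enumerate}
The implicit regularization is measured on the sample, through
\[
\hg:=\lambda_{\min}(\KK),\qquad \kappa:=M/\hg\in[1,\infty].
\]
Note that $\kappa$ is not the condition number of $\KK$, which can be larger by a factor of order $n$.

\begin{theorem}
\label{thm:main}
Assume (H.1) and (H.2), and let $\delta\in(0,1)$. Define
\begin{align}
\phi_n(X):=\frac1n\sum_{i=1}^n\sum_{j\ne i}\sigma^2(x_j)\Big(\frac{A_{ij}}{A_{ii}}\Big)^2,\qquad
\epsilon_n:=CL^6\,\frac Mn\Big(\frac{\sigma^2}{\hg}+\|f_*\|_{\cH}^2\Big),
\end{align}
where $L=\log\big(2n\log(e\kappa)/\delta\big)$ and $C$ is a sufficiently large universal constant. With probability at least $1-\delta$ over $X$, either $\KK$ is singular or
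\begin{align}
\label{eq:main}
\big|\cR-\phi_n(X)\big|\le \sigma\sqrt{\hv\,\epsilon_n}+\epsilon_n .
\end{align}
\end{theorem}

We always have $\phi_n(X)\le\sigma^2\hv$, with equality when $\sigma^2(x)\equiv\sigma^2$. So \eqref{eq:main} implies
\begin{align}
\label{eq:root}
\sqrt{\cR}\le\sigma\sqrt{\hv}+\sqrt{\epsilon_n}\quad\text{in general},\qquad
\big|\sqrt{\cR}-\sigma\sqrt{\hv}\big|\le2\sqrt{\epsilon_n}\quad\text{if }\sigma^2(x)\equiv\sigma^2 .
\end{align}
In the second case, $\cR=(1+o(1))\sigma^2\hv$ whenever $\sigma^2\hv\gg\epsilon_n$.

Let us compare this with Theorem~1 of \citet{LR20}. Both certificates use the design together with bounds on $M$, $\sigma^2$ and $\|f_*\|_{\cH}$. Their hypotheses include (H.1) and (H.2), and their proof shows that $\hg\ge\gamma/2$ with high probability, where $\gamma$ is their curvature parameter. For fixed $M,\gamma,\sigma$ and $\|f_*\|_{\cH}$, their remainder is $\widetilde O(d^{-m/(8+m)}+n^{-1/2})$ under a condition on moments of order $8+m$, while $\epsilon_n=\widetilde O(1/n)$. Their main term contains the bias bound
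\[
\|f_*\|_{\cH}^2\inf_{0\le k\le n}\Big\{\frac1n\sum_{j>k}\lambda_j(\KK)+2M\sqrt{k/n}\Big\}\ \ge\ \hg\,\|f_*\|_{\cH}^2 ,
\]
which is absent from ours. Finally, since \eqref{eq:main} is two-sided, every valid upper bound on the risk is at least $\phi_n(X)$ minus the right side of \eqref{eq:main}.

The next theorem shows that $\epsilon_n$ is optimal up to the power of $L$. This holds even for a statistician who sees the labels and knows $f_*$ and the noise law. We normalize $\hg=1$, so that $\kappa=M$.

\begin{theorem}
\label{thm:lower}
Let $n\ge C$, $M\ge100$ and $e^{-\sqrt n}\le\delta\le e^{-10}$. In each case below there are a kernel satisfying (H.1), a conditional law of $\mathbf y$ given $\mathbf x$, and a finite family of input distributions with the following property. For every statistic $T(X,Y)$, some member of the family gives probability at least $p$ to the event
\begin{align}
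\label{eq:fail}
\big\{\hg=1\ \text{ and }\ |T-\sqrt{\cR}|\ge c\sqrt\rho\,\big\}.
\end{align}
\begin{enumerate}[label=(\alph*)]
\item $\sigma^2(x)\equiv1$, $f_*=0$, $\rho=(M/n)\log(\min\{M,n\}/\delta)$ and $p=\delta$.
\item $\sigma^2(x)\equiv0$, $\|f_*\|_{\cH}\le1$, $\rho=(M/n)\log(1/\delta)$ and $p=\delta$.
\item $\sigma^2(x)\equiv1$, $f_*=0$, $\rho=M/n$ and $p=1/20$. For any prescribed integer $1\le N\le n/100$, the condition $MN/(50n)\le\cR\le MN/n$ may be added to \eqref{eq:fail}.
\end{enumerate}
\end{theorem}

Parts (a) and (b) show that both terms of $\epsilon_n$ are needed. Part (a) also rules out a version of \eqref{eq:root} without a logarithmic factor, even for fixed $\delta$. Part (c) shows that the accuracy in \eqref{eq:root} cannot be improved at any risk level between order $\kappa/n$ and order $\kappa$, which is the largest possible by \eqref{eq:weights}.

\paragraph{Discussion of the assumptions}
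\begin{itemize}
\item Nothing is assumed about $\mu$ or the form of the kernel. The inputs may be clustered, lie near a manifold, or have strongly dependent coordinates.
\item No lower bound on $\hg$ is assumed. The theorem uses the observed value, and it does not require $\hg$ to stay large when a test point is added.
\item Dimension matters only through the observed matrix. If $\kappa$ is of order $n$ or larger, as is typical for smooth kernels in fixed dimension, the theorem cannot certify a small risk. By Theorem~\ref{thm:lower}, no guarantee with a remainder depending only on these parameters avoids this.
\end{itemize}

\section{Behavior of the Data-dependent Bound}
\label{sec:behavior}

We now describe which kernel matrices make $\hv$ small. Throughout this section the statements refer to the case where $\KK$ is invertible, and the proofs are in Appendix~\ref{app:lemmas}. For a matrix $B$ with singular values $s_j(B)$, set
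\begin{align}
\label{eq:N}
\cN(B):=\sum_j\min\{1,s_j(B)^2\}=\min\big\{\mathrm{rank}(P)+\|E\|_F^2:\ B=P+E\big\}.
\end{align}
The equality is the Eckart--Young theorem. Define
\[
\Psi:=\frac1n\inf_{D\text{ diagonal}}\cN\Big(\frac{\KK-D}{\hg}\Big).
\]

\begin{proposition}
\label{prop:spectral}
For every positive definite matrix $\KK$ with diagonal entries at most $M$,
\[
\frac{\Psi}{4\kappa^2}\le\hv\le4\kappa^2\Psi .
\]
\end{proposition}

\begin{corollary}[A necessary and sufficient condition]
\label{cor:iff}
Consider a sequence of problems indexed by $n$, with a fixed noise variance $\sigma^2(x)\equiv\sigma^2>0$. Suppose that $\kappa$ is bounded in probability and $M\|f_*\|^2_{\cH}=o(n/\log n)$. Then $\cR\to0$ in probability if and only if $\Psi\to0$ in probability.
\end{corollary}

The condition says that $\KK=D+P+E$, with $D$ diagonal, $\mathrm{rank}(P)=o(n)$ and $\|E\|_F^2=o(n\hg^2)$. The matrix $D$ need not be a multiple of the identity, and $E$ need not be small in operator norm. Particular decompositions give explicit bounds.

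\begin{corollary}[Inner-product kernels]
\label{cor:inner}
Let $\Omega\subseteq\mathbb R^d$ and $K(x,x')=h(\langle x,x'\rangle/d)$, with $h$ differentiable at $0$. Regard $X$ as an $n\times d$ matrix, and put $\beta=h'(0)$ and $t_{ij}=\langle x_i,x_j\rangle/d$. Under (H.1) and (H.2), with probability at least $1-\delta$,
\[
\cR\le\frac{16\sigma^2\kappa^2}{n}\Bigg[1+\sum_j\min\Big\{1,\frac{\beta^2}{\hg^2}\lambda_j\Big(\frac{XX^*}{d}\Big)^2\Big\}+\frac1{\hg^2}\sum_{i\ne j}\big(h(t_{ij})-h(0)-\beta t_{ij}\big)^2\Bigg]+2\epsilon_n .
\]
\end{corollary}

Like the bound of \citet{LR20}, this one is expressed through the spectrum of $XX^*/d$. It holds for all $\mu$, $n$ and $d$. The last sum, which is observable, takes the place of the independence assumption.

\begin{corollary}[Population spectrum]
\label{cor:population}
Let $t_1\ge t_2\ge\cdots$ be the eigenvalues of the integral operator of $K$ on $L^2_\mu$, and fix $k\ge0$. Under (H.1) and (H.2), with probability at least $1-2\delta$,
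\[
\cR\le8\sigma^2\kappa^2\Big(\frac kn+\frac{n}{\delta\hg^2}\sum_{j>k}t_j^2\Big)+2\epsilon_n .
\]
\end{corollary}

This has the form of the variance bounds of \citet{BLLT20} and \citet{BS24}, with no condition on the eigenfunctions.

\begin{exmp}[Implicit regularization without independence]
Let $\|x_i\|^2=d$ and $h(t)=\sum_s b_st^s$, with $b_s\ge0$ and $\sum_sb_s=M$. Put $\varrho=\max_{i\ne j}|t_{ij}|$. Each matrix $[t_{ij}^s]$ is positive semidefinite. By Gershgorin's theorem it is at least $\Id/2$ once $n\varrho^s\le1/2$. Hence
\[
\hg\ge\frac12\sum_{s:\,n\varrho^s\le1/2}b_s .
\]
If $h$ is fixed and not a polynomial, and $\varrho\le n^{-\alpha}$ for a fixed $\alpha>0$, then $\kappa=O(1)$. If $\sum_{s\ge u}b_s$ decays only polynomially in $u$, then $\varrho\le0.99$ already makes $\kappa$ polylogarithmic in $n$.
\end{exmp}

\section{Proofs}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:decomposition} by applying Theorems~\ref{thm:variance} and~\ref{thm:bias} with $\delta/2$ in place of $\delta$. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

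For $\eta\in(0,1)$, let $\cE_\eta$ be the event that
\begin{align}
\label{eq:cov}
n\|f\|_{L^2_\mu}^2\le2\sum_{i=1}^nf(x_i)^2+10M\log(2n/\eta)\,\|f\|_{\cH}^2\qquad\text{for all }f\in\cH .
\end{align}
Proposition~\ref{prop:cov} shows that $\PP(\cE_\eta)\ge1-\eta$.

\subsection{Bias-Variance Decomposition}

\begin{lemma}
\label{lem:decomposition}
If $\KK$ is invertible, then $\cR=\bV+\bB$, where
\[
\bV=\int\sum_{j=1}^n\sigma^2(x_j)\,[w(x)]_j^2\,d\mu(x),\qquad \bB=\big\|w(\cdot)^*f_*(X)-f_*\big\|^2_{L^2_\mu}.
\]
\end{lemma}

\begin{proof}
We have $\widehat f(x)=w(x)^*f_*(X)+w(x)^*(Y-f_*(X))$. Given $X$, the entries of $Y-f_*(X)$ are independent and centered, with variances $\sigma^2(x_j)$.
\end{proof}

\subsection{Variance}

\begin{theorem}[Variance]
\label{thm:variance}
Under (H.1) and (H.2), with probability at least $1-\delta$, either $\KK$ is singular or
\[
|\bV-\phi_n(X)|\le C\sigma^2\Big(\sqrt{\frac{\hv\kappa L^6}{n}}+\frac{\kappa L^6}{n}\Big).
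\]
\end{theorem}

The proof has three steps. We first bound the influence of one point on the posterior variances. We then deduce a version of the theorem with a positive ridge parameter. Finally we extrapolate that parameter to zero.

\paragraph{Step 1: the influence of one point.}
We begin with an inequality for Schur complements. It involves no condition number.

\begin{lemma}
\label{lem:schur}
Let $\Gamma$ be a positive definite $m\times m$ matrix and let $u\in\mathbb R^m$. Put
\[
\Delta_a=\frac1{[(\Gamma+uu^*)^{-1}]_{aa}}-\frac1{[\Gamma^{-1}]_{aa}}\ge0 .
\]
Then $\prod_{a}\Delta_a\le m\sum_a u_a^2\prod_{b\ne a}\Delta_b$.
\end{lemma}

\begin{proof}
We may assume that every $\Delta_a$ is positive, so that $u\neq0$. Let $s_a=1/[\Gamma^{-1}]_{aa}$, $z=\Gamma^{-1}u$ and $\zeta=u^*z>0$. The Cauchy--Schwarz inequality for the form $\Gamma^{-1}$ gives $s_az_a^2\le\zeta$. By the Sherman--Morrison formula,
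\[
\Delta_a=\Big(\frac1{s_a}-\frac{z_a^2}{1+\zeta}\Big)^{-1}-s_a=\frac{s_a^2z_a^2}{1+\zeta-s_az_a^2}\le s_a^2z_a^2 .
\]
Thus $|z_a|\sqrt{\Delta_a}\le s_az_a^2\le\zeta$, and so $\zeta=\sum_au_az_a\le\zeta\sum_a|u_a|/\sqrt{\Delta_a}$. Divide by $\zeta$ and apply Cauchy--Schwarz again to get $1\le m\sum_au_a^2/\Delta_a$. This is the claim.
\end{proof}

\begin{lemma}[Total influence]
\label{lem:influence}
Assume (H.1), and define $p_I$ from a fixed function $r:\Omega\to(0,2M]$. Let $\eta\in(0,1)$ and $k=\lceil\log(2n/\eta)\rceil$. With probability at least $1-2\eta$, the following hold for every $j\in[n]$:
\begin{align}
\label{eq:infl-pop}
0\le n\int(p_I-p_{I\cup\{j\}})\,d\mu&\le15Mk\qquad\text{whenever }j\notin I\text{ and }n-|I|\le k+1,\\
\label{eq:infl-emp}
J_j:=\sum_{i\ne j}\big(p_{-ij}(x_i)-p_{-i}(x_i)\big)&\le50Mk^3 .
\end{align}
\end{lemma}

\begin{proof}
Put $\theta=15Mk$, and note that $k\ge2$. By \eqref{eq:update}, $p_I-p_{I\cup\{j\}}=g_{I,j}^2$. By \eqref{eq:gnorm}, $\|g_{I,j}\|_{\cH}\le1$ and $\sum_{i\in I}g_{I,j}(x_i)^2\le2M$. In particular $g_{I,j}^2\le M$ everywhere. On $\cE_\eta$ we therefore have, whenever $n-|I|\le k+1$,
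\[
n\|g_{I,j}\|^2_{L^2_\mu}\le2\big(2M+(k+1)M\big)+10Mk\le\theta .
\]
This proves \eqref{eq:infl-pop} on $\cE_\eta$.

Fix $j$, and let $\Delta_i=p_{-ij}(x_i)-p_{-i}(x_i)\in[0,M]$ for $i\ne j$. If $k>n-1$ then \eqref{eq:infl-emp} is trivial, so assume $k\le n-1$. Take a nonempty set $S\subseteq[n]\setminus\{j\}$, and let $I=[n]\setminus(S\cup\{j\})$. Define
\[
\Gamma=\big[K_{I\cup\{j\}}(x_a,x_b)\big]_{a,b\in S}+\diag(r(x_a))_{a\in S},\qquad u=\big(g_{I,j}(x_a)\big)_{a\in S}.
\]
In the Gaussian model of Section~\ref{sec:notation}, $\Gamma$ is the covariance of the observations indexed by $S$ given those indexed by $I\cup\{j\}$. By \eqref{eq:update}, $\Gamma+uu^*$ is their covariance given those indexed by $I$. Conditioning also on the observations indexed by $S\setminus\{a\}$ gives
\[
\frac1{[\Gamma^{-1}]_{aa}}=r(x_a)+p_{-a}(x_a),\qquad \frac1{[(\Gamma+uu^*)^{-1}]_{aa}}=r(x_a)+p_{-aj}(x_a).
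\]
So the differences in Lemma~\ref{lem:schur} are the numbers $\Delta_a$ just defined, whichever set $S$ was chosen. The lemma yields
\[
\prod_{a\in S}\Delta_a\le|S|\sum_{a\in S}g_{I,j}(x_a)^2\prod_{b\in S\setminus\{a\}}\Delta_b .
\]
Apply the same inequality to $S\setminus\{a\}$, for which $I$ becomes $I\cup\{a\}$, and continue. For $|S|=k$ we obtain
\begin{align}
\label{eq:orderings}
\prod_{a\in S}\Delta_a\le k!\sum_{(a_1,\dots,a_k)}\ \prod_{l=1}^kg_l(x_{a_l})^2,\qquad g_l:=g_{I\cup\{a_1,\dots,a_{l-1}\},\,j},
\end{align}
where the sum runs over the $k!$ orderings of $S$.

The function $g_l$ does not depend on $x_{a_l},\dots,x_{a_k}$. On $\cE_\eta$ it satisfies $n\|g_l\|_{L^2_\mu}^2\le\theta$. Integrating over $x_{a_k},\dots,x_{a_1}$, in that order, gives
\[
\E\Big[\mathbf 1_{\cE_\eta}\prod_lg_l(x_{a_l})^2\Big]\le\E\prod_l\Big(g_l(x_{a_l})^2\,\mathbf 1\{n\|g_l\|_{L^2_\mu}^2\le\theta\}\Big)\le(\theta/n)^k .
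\]
With \eqref{eq:orderings}, this shows that $\E[\mathbf 1_{\cE_\eta}\prod_{a\in S}\Delta_a]\le(k!)^2(\theta/n)^k$.

We pass from products to a tail bound in the manner of \citet{SSS95}. Since $0\le\Delta_i\le M$, the sum of $\Delta_{i_1}\cdots\Delta_{i_k}$ over ordered $k$-tuples of distinct indices is at least $(J_j-kM)_+^k$. There are at most $n^k$ such tuples, so
\[
\E\big[\mathbf 1_{\cE_\eta}(J_j-kM)_+^k\big]\le(k^2\theta)^k .
\]
By Markov's inequality, $\PP(\cE_\eta\cap\{J_j>kM+ek^2\theta\})\le e^{-k}\le\eta/n$. Since $kM+ek^2\theta\le50Mk^3$, a union bound over $j$ finishes the proof.
\end{proof}

\paragraph{Step 2: a positive ridge parameter.}
Theorem~\ref{thm:variance} is trivial if $\sigma=0$, so let $\sigma>0$ and put $\tau(x)=\sigma^2(x)/\sigma^2\in[0,1]$. For $0<\lambda\le M$, let $p_I$ and $\widetilde p_I$ be the posterior variances for $r=\lambda$ and $r=\lambda(1+\tau)$, respectively. Define
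\begin{gather*}
\ell_\lambda(I,x)=\frac{\widetilde p_I(x)-p_I(x)}{\lambda}\in\Big[0,\frac M\lambda\Big],\\
V_\lambda=\int\ell_\lambda([n],x)\,d\mu(x),\qquad \widehat V_\lambda=\frac1n\sum_{i=1}^n\ell_\lambda(-i,x_i).
\end{gather*}
These quantities are defined for every sample, even when $\KK$ is singular.

\begin{lemma}
\label{lem:ridge}
Fix $\lambda\in(0,M]$ and $\eta\in(0,1)$. With probability at least $1-\eta$,
\[
|V_\lambda-\widehat V_\lambda|\le C\Big(\sqrt{\widehat V_\lambda\,\rho}+\rho\Big),\qquad\text{where }\rho=\frac{M\log^4(2n/\eta)}{\lambda n}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:influence} to both $p_I$ and $\widetilde p_I$, with $\eta'=\eta/(20n^2)$ and $k=\lceil\log(2n/\eta')\rceil$. Let $\cG$ be the event on which both conclusions hold, so that $\PP(\cG^c)\le4\eta'$. Put
\[
H=\sum_i\ell_\lambda(-i,x_i)=n\widehat V_\lambda,\qquad U=\sum_i\int\ell_\lambda(-i,x)\,d\mu(x).
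\]
For each $j$, the sums
\[
H^{(j)}=\sum_{i\ne j}\ell_\lambda(-ij,x_i),\qquad U^{(j)}=\sum_{i\ne j}\int\ell_\lambda(-ij,x)\,d\mu(x)
\]
do not depend on $x_j$. On $\cG$, the bounds \eqref{eq:infl-emp} and \eqref{eq:infl-pop} give
\[
|H-H^{(j)}|\le\frac{M+100Mk^3}\lambda,\qquad|U-U^{(j)}|\le\frac{M+30Mk}{\lambda},\qquad|U-nV_\lambda|\le\frac{30Mk}\lambda .
\]
Hence $H$ and $U$ each change by at most $b=202Mk^3/\lambda$ between two samples in $\cG$ that differ in one point.

Apply Proposition~\ref{prop:concentration} with $t=\log(4n/\eta)$. Outside an event of probability at most $2n(e^{-t}+4n\eta')+4\eta'\le\eta$, the sample lies in $\cG$ and $|H-U|\le11(\sqrt{btH}+bt)$. Since $|U-nV_\lambda|\le b$ on $\cG$ and $bt\le Cn\rho$, the claim follows on dividing by $n$.
\end{proof}

\paragraph{Step 3: extrapolation.}
Lemma~\ref{lem:ridge} deteriorates as $\lambda\to0$. We recover the value at $\lambda=0$ from a few values of $\lambda$ that are smaller than $\hg$ only by logarithmic factors.

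\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Let $m=\lceil3\log(2n)\rceil$, so that $(2/3)^m\le1/(2n)$. Take the nodes $u_l$ and weights $c_l$ of Lemma~\ref{lem:chebyshev}.

We start with a deterministic estimate. Suppose that $0<\gamma\le\hg$, and fix $I$ and $x$. For a diagonal matrix $W$ with $\Id\preceq W\preceq2\Id$, set
\[
G=W^{-1/2}\KK_IW^{-1/2}\succeq\frac\gamma2\Id,\qquad z=W^{-1/2}K(X_I,x),\qquad q_W(\lambda)=z^*G^{-1}(G+\lambda\Id)^{-1}z .
\]
Then
\[
\lambda q_W(\lambda)=K(x,X_I)\big[\KK_I^{-1}-(\KK_I+\lambda W)^{-1}\big]K(X_I,x),
\]
and $0\le q_W(\lambda)\le q_W(0)=w_I(x)^*Ww_I(x)$. With $\Theta=\diag(\tau(x_i))_{i\in I}$, it follows that
\[
\ell_\lambda(I,x)=q_{\Id+\Theta}(\lambda)-q_{\Id}(\lambda)\le2\|w_I(x)\|^2 .
\]
By \eqref{eq:weights}, this gives $\widehat V_\lambda\le2\hv$ for every $\lambda$. At $\lambda=0$ the same difference equals $\ell_0(I,x):=w_I(x)^*\Theta w_I(x)$, and
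\[
\bV=\sigma^2\int\ell_0([n],x)\,d\mu(x),\qquad\phi_n(X)=\frac{\sigma^2}n\sum_i\ell_0(-i,x_i).
\]
Apply Lemma~\ref{lem:chebyshev} to each eigenvalue of $G/\gamma$. Together with \eqref{eq:weights}, it gives
\[
0\le q_W(0)-\sum_{l=1}^mc_lq_W(\gamma u_l)\le(2/3)^mq_W(0)\le\frac{M}{\gamma n}.
\]
Therefore $|\ell_0(I,x)-\sum_lc_l\ell_{\gamma u_l}(I,x)|\le M/(\gamma n)$ for all $I$ and $x$, and
\begin{align}
\label{eq:extrapolate}
\frac{|\bV-\phi_n(X)|}{\sigma^2}\le\frac{2M}{\gamma n}+\sum_{l=1}^m|c_l|\,\big|V_{\gamma u_l}-\widehat V_{\gamma u_l}\big| .
\end{align}

Now let $\gamma_s=2^{-s}M$ for $s=0,1,2,\dots$. Apply Lemma~\ref{lem:ridge} at each of the deterministic values $\lambda=\gamma_su_l$, with $\eta_s=\delta/(4m(s+1)^2)$. With probability at least $1-\delta$, all these bounds hold together. On that event, if $\hg>0$, choose $s$ with $\gamma_s\le\hg<2\gamma_s$. Then $s+1\le2\log(e\kappa)$, so $\log(2n/\eta_s)\le CL$. Since $u_l\ge l^2/(4m^2)$ and $m\le CL$, the value of $\rho$ at $\lambda=\gamma_su_l$ is at most $C\kappa L^6/(l^2n)$. Using $|c_l|\le2/l$ and $\widehat V_\lambda\le2\hv$ in \eqref{eq:extrapolate}, we get
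\[
\frac{|\bV-\phi_n(X)|}{\sigma^2}\le\frac{4\kappa}n+C\sum_{l=1}^m\Big(\frac1{l^2}\sqrt{\frac{\hv\kappa L^6}n}+\frac1{l^3}\frac{\kappa L^6}n\Big).
\]
Both series converge, which proves the theorem.
\end{proof}

\subsection{Bias}

The bias estimate is of a known type. Versions of it appear in the analysis of Nystr\"om approximation \citep{RCR15} and of recovery from random samples \citep{MU21}.

\begin{theorem}[Bias]
\label{thm:bias}
Under (H.1), with probability at least $1-\delta$, either $\KK$ is singular or
\[
\bB\le\frac{10M\log(2n/\delta)}n\|f_*\|_{\cH}^2 .
\]
\end{theorem}

\begin{proof}
The function $w(\cdot)^*f_*(X)$ is the orthogonal projection of $f_*$ onto the span of the $K_{x_i}$. The residual vanishes at every $x_i$, and its $\cH$-norm is at most $\|f_*\|_{\cH}$. Apply \eqref{eq:cov} to it.
\end{proof}

\begin{remark}
\label{rem:misspecified}
Lemma~\ref{lem:decomposition} and Theorem~\ref{thm:variance} do not use $f_*\in\cH$. For a general target, write $f_*=f+\xi$ with $f\in\cH$, and put $a=10M\log(2n/\delta)$. The interpolant of $\xi(X)$ has squared $\cH$-norm at most $\|\xi(X)\|^2/\hg$. So on $\cE_\delta$, for every such decomposition,
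\[
\sqrt{\bB}\le\sqrt{a/n}\,\|f\|_{\cH}+\|\xi\|_{L^2_\mu}+\sqrt{(2+a/\hg)/n}\;\|\xi(X)\| .
\]
\end{remark}

\subsection{Optimality of the Remainder}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
All three parts use the same construction. For an integer $1\le N\le n/100$, let $\Omega=\{0,1\}\times[N]\times[n^3]$. We say that $x=(a,b,\iota)$ lies in cluster $b$, and call it \emph{weak} if $a=0$ and \emph{strong} if $a=1$. Put
\[
K(x,x')=\mathbf 1\{x=x'\}+\psi_a\psi_{a'}\mathbf 1\{b=b'\},\qquad\psi_0=\sqrt{N/n},\quad\psi_1=\sqrt{M-1}.
\]
Let $\mu_q$ spread mass $q$ uniformly over the strong points of each cluster, and mass $1-Nq$ uniformly over all weak points. In parts (a) and (c) the labels are independent standard normal variables, so that $\cR=\int\|w\|^2d\mu$.

Under every distribution used below, $\iota$ is uniform, so the sample points are distinct with probability at least $1-1/n$. Suppose they are distinct, and let $z_b=(\psi_{a_i}\mathbf 1\{b_i=b\})_{i\le n}$. These vectors are orthogonal and $\KK=\Id+\sum_bz_bz_b^*$. Since $N<n$, we have $\hg=1$. At a sample point $\|w\|^2=1$, and at any other point
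\begin{align}
\label{eq:w-example}
w(x)=\frac{\psi_az_b}{1+\|z_b\|^2}.
\end{align}
Call a cluster \emph{exposed} if the sample contains none of its strong points and between $n/(2N)$ and $2n/N$ of its weak points. In that case $\|z_b\|^2\in[1/2,2]$. Let $v_b$ be the average of $\|w\|^2$ over the strong points of cluster $b$, and let $\bar v$ be its average over all weak points. From \eqref{eq:w-example} we read off three facts.
\begin{itemize}
\item We always have $\bar v\le N/(4n)+n^{-2}\le N/n$ and $v_b\le M/4$.
\item If the sample contains a strong point of cluster $b$, then $v_b\le1$.
\item If $b$ is exposed, then $v_b\ge\frac29(M-1)\ge0.22M$.
\end{itemize}

\emph{Part (a).} Take $N=\lfloor\min\{M/100,n^{1/4}\}\rfloor$, and define $q$ by $(1-q)^n=4\delta/N$. For large $n$ we have $\frac12\log\frac N{4\delta}\le nq\le\log\frac N{4\delta}$. Hence $Nq\le1/4$, $nq\ge4$ and $nq\ge c\log(\min\{M,n\}/\delta)$.

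The family consists of $\mu_q$ and the $N$ measures $\mu^{(b)}$ obtained by conditioning $\mu_q$ to avoid the strong points of cluster $b$. Write $\PP_0$ and $\PP_b$ for the corresponding laws of $(X,Y)$. Let $F_b$ be the event that the sample points are distinct, cluster $b$ is exposed, and every other cluster contains a strong sample point. These events are disjoint. Under $\PP_b$, the number of weak sample points in cluster $b$ is binomial with mean in $[3n/(4N),n/N]$. Chebyshev's inequality and a union bound give
\[
\PP_b(F_b)\ge1-\frac1n-\frac{16N}n-4\delta\ge\frac34 .
\]
On $F_b$, the three facts show that
\begin{align}
\label{eq:separation}
\cR\le Nq+N/n\le Mq/50\ \text{ under }\mu^{(b)},\qquad\cR\ge0.22Mq\ \text{ under }\mu_q .
\end{align}

Let $F=\{T<0.3\sqrt{Mq}\}$. By \eqref{eq:separation}, the error $|T-\sqrt{\cR}|$ is at least $0.15\sqrt{Mq}$ on $F_b\setminus F$ under $\mu^{(b)}$. The same is true on $F_b\cap F$ under $\mu_q$. If $\PP_b(F_b\setminus F)\ge\delta$ for some $b$, we are done. Otherwise $\PP_b(F_b\cap F)\ge1/2$ for every $b$, and
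\[
\PP_0\Big(\bigcup_b(F_b\cap F)\Big)=(1-q)^n\sum_b\PP_b(F_b\cap F)\ge2\delta .
\]

\emph{Part (b).} Repeat the argument with $N=1$ and noiseless labels given by $f_*(x)=\psi_a$. The kernel $K(x,x')-f_*(x)f_*(x')$ is positive semidefinite, so $\|f_*\|_{\cH}\le1$. On $F_1$ we have $\|z_1\|=1$, and \eqref{eq:w-example} gives $\widehat f=f_*/2$ off the sample. Thus $\cR\le1/(4n)\le Mq/50$ under $\mu^{(1)}$, while $\cR\ge q(M-1)/4\ge0.22Mq$ under $\mu_q$. These are the bounds in \eqref{eq:separation}, and the rest of the argument is unchanged.

\emph{Part (c).} The family is $\{\mu_q,\mu_{q'}\}$, with $q=1/n$ and $q'=(1+1/(10\sqrt N))/n$. We have
\[
\chi^2(\mu_{q'}\|\mu_q)=\frac{N(q'-q)^2}{q(1-Nq)}\le\frac1{99n},
\]
so the two laws of $(X,Y)$ are within $\frac12(e^{1/99}-1)^{1/2}<0.06$ in total variation.

Under $\mu_q$, a given cluster has no strong sample point with probability at least $0.36$. Given this, its number of weak sample points is binomial with mean in $[0.99n/N,n/N]$, so it is exposed with probability at least $0.95$ by Chebyshev's inequality. The expected fraction of exposed clusters is thus at least $1/3$. Let $F$ be the event that the sample points are distinct and at least $N/10$ clusters are exposed. Then $F$ has probability at least $7/27-1/n\ge0.24$ under $\mu_q$.

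For a fixed sample, the risk under $\mu_q$ is $\cR_q=q\sum_bv_b+(1-Nq)\bar v$, and likewise for $q'$. On $F$, both risks lie in $[MN/(50n),MN/n]$, and
\[
\cR_{q'}-\cR_q=(q'-q)\Big(\sum_bv_b-N\bar v\Big)\ge\frac{M\sqrt N}{500\,n}.
\]
Hence $\sqrt{\cR_{q'}}-\sqrt{\cR_q}\ge10^{-3}\sqrt{M/n}$ on $F$, and $T$ misses one of these two numbers by at least half of this gap. The two failure probabilities sum to at least $0.24-0.06$, so one of them exceeds $1/20$.
\end{proof}

\section{Further Discussion}

Theorem~\ref{thm:main} separates two questions. The risk of the interpolant can be read off the kernel matrix without any model for the inputs. A model is needed only to predict, before seeing the data, whether that matrix will have a large smallest eigenvalue and a small value of $\Psi$.

We have not determined the optimal logarithmic factor. The upper bound has $L^6$ and the lower bound has a single logarithm. Three of our six powers come from Lemma~\ref{lem:influence}, one from the concentration inequality, and two from the extrapolation. Also, when $M\|f_*\|_{\cH}^2$ is of order $n$, the bias can be of constant order, and Theorem~\ref{thm:lower}(b) shows that the sample does not determine it. It would be useful to find the weakest assumption on the inputs under which it does.

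\begin{thebibliography}{99}
\small
\bibitem[Bachmann et~al.(2022)]{BHL22} G.~Bachmann, T.~Hofmann, and A.~Lucchi. Generalization through the lens of leave-one-out error. \emph{ICLR}, 2022.

\bibitem[Bartlett et~al.(2020)]{BLLT20} P.~L. Bartlett, P.~M. Long, G.~Lugosi, and A.~Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.}, 117, 2020.

\bibitem[Bartlett et~al.(2021)]{BMR21} P.~L. Bartlett, A.~Montanari, and A.~Rakhlin. Deep learning: a statistical viewpoint. \emph{Acta Numerica}, 30, 2021.

\bibitem[Barzilai and Shamir(2024)]{BS24} D.~Barzilai and O.~Shamir. Generalization in kernel regression under realistic assumptions. \emph{ICML}, 2024.

\bibitem[Bousquet and Elisseeff(2002)]{BE02} O.~Bousquet and A.~Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.}, 2, 2002.

\bibitem[Chatterjee(2007)]{C07} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields}, 138, 2007.

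\bibitem[Dubrule(1983)]{D83} O.~Dubrule. Cross validation of kriging in a unique neighborhood. \emph{Math. Geology}, 15, 1983.

\bibitem[El~Karoui(2010)]{EK10} N.~El~Karoui. The spectrum of kernel random matrices. \emph{Ann. Statist.}, 38, 2010.

\bibitem[Ghorbani et~al.(2021)]{GMMM21} B.~Ghorbani, S.~Mei, T.~Misiakiewicz, and A.~Montanari. Linearized two-layers neural networks in high dimension. \emph{Ann. Statist.}, 49, 2021.

\bibitem[Jacot et~al.(2020)]{JSSHG20} A.~Jacot, B.~\c{S}im\c{s}ek, F.~Spadaro, C.~Hongler, and F.~Gabriel. Kernel alignment risk estimator: risk prediction from training data. \emph{NeurIPS}, 2020.

\bibitem[Lei(2025)]{L25} J.~Lei. A modern theory of cross-validation through the lens of stability. arXiv:2505.23592, 2025.

\bibitem[Liang and Rakhlin(2020)]{LR20} T.~Liang and A.~Rakhlin. Just interpolate: kernel ``ridgeless'' regression can generalize. \emph{Ann. Statist.}, 48, 2020. arXiv:1808.00387.

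\bibitem[Liang et~al.(2020)]{LRZ20} T.~Liang, A.~Rakhlin, and X.~Zhai. On the multiple descent of minimum-norm interpolants and restricted lower isometry of kernels. \emph{COLT}, 2020.

\bibitem[Liu et~al.(2021)]{LLS21} F.~Liu, Z.~Liao, and J.~A.~K. Suykens. Kernel regression in high dimensions: refined analysis beyond double descent. \emph{AISTATS}, 2021.

\bibitem[Mei et~al.(2022)]{MMM22} S.~Mei, T.~Misiakiewicz, and A.~Montanari. Generalization error of random feature and kernel methods: hypercontractivity and kernel matrix concentration. \emph{Appl. Comput. Harmon. Anal.}, 59, 2022.

\bibitem[Misiakiewicz and Saeed(2024)]{MS24} T.~Misiakiewicz and B.~Saeed. A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator. arXiv:2403.08938, 2024.

\bibitem[Moeller and Ullrich(2021)]{MU21} M.~Moeller and T.~Ullrich. $L_2$-norm sampling discretization and recovery of functions from RKHS with finite trace. \emph{Sampl. Theory Signal Process. Data Anal.}, 19, 2021.

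\bibitem[Patil et~al.(2021)]{PWRT21} P.~Patil, Y.~Wei, A.~Rinaldo, and R.~J. Tibshirani. Uniform consistency of cross-validation estimators for high-dimensional ridge regression. \emph{AISTATS}, 2021.

\bibitem[Rangamani et~al.(2020)]{RRP20} A.~Rangamani, L.~Rosasco, and T.~Poggio. For interpolating kernel machines, minimizing the norm of the ERM solution minimizes stability. arXiv:2006.15522, 2020.

\bibitem[Rizzi et~al.(2026)]{RWL26} L.~Rizzi, A.~Wortsman Zurich, and B.~Loureiro. Learning between the peaks: sharp asymptotics for kernel ridge regression under power-law anisotropy. arXiv:2608.28564, 2026.

\bibitem[Rudi et~al.(2015)]{RCR15} A.~Rudi, R.~Camoriano, and L.~Rosasco. Less is more: Nystr\"om computational regularization. \emph{NeurIPS}, 2015.

\bibitem[Schmidt et~al.(1995)]{SSS95} J.~P. Schmidt, A.~Siegel, and A.~Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM J. Discrete Math.}, 8, 1995.

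\bibitem[Tropp(2015)]{T15} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8, 2015.

\bibitem[Zhang et~al.(2024)]{ZLL24} H.~Zhang, W.~Lu, and Q.~Lin. The phase diagram of kernel interpolation in large dimensions. arXiv:2404.12597, 2024.

\bibitem[Zhou et~al.(2026)]{ZLCL26} Y.~Zhou, Y.~Li, Y.~Cheng, and Q.~Lin. Large dimensional kernel ridge regression: extending to product kernels. arXiv:2605.14524, 2026.
\end{thebibliography}

\appendix

\section{Propositions}

We use the matrix Bernstein inequality with intrinsic dimension \citep[Theorem~7.7.1]{T15}. Let $Z_i$ be independent centered symmetric random matrices with $\lambda_{\max}(Z_i)\le u$ and $\sum_i\E Z_i^2\preceq W$. Then, for $t\ge\|W\|^{1/2}+u/3$,
\begin{align}
\label{eq:bernstein}
\PP\Big(\lambda_{\max}\Big(\sum_iZ_i\Big)\ge t\Big)\le\frac{4\,\tr (W)}{\|W\|}\exp\Big(-\frac{t^2/2}{\|W\|+ut/3}\Big).
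\end{align}
The following consequence is standard; compare \citet{RCR15}.

\begin{proposition}
\label{prop:cov}
Under (H.1), inequality \eqref{eq:cov} holds with probability at least $1-\eta$.
\end{proposition}

\begin{proof}
Take an increasing sequence of finite-dimensional subspaces with dense union in $\cH$. The events that \eqref{eq:cov} holds on these subspaces decrease to $\cE_\eta$, because both sides of \eqref{eq:cov} are continuous in $f$. So it is enough to treat one finite-dimensional subspace.

Let $\varphi_i$ be the projection of $K_{x_i}$ onto that subspace. Put $S=n\E\varphi_1\varphi_1^*$, $a=10M\log(2n/\eta)$ and $u=M/a\le1/13$. We must show that $S\preceq2\sum_i\varphi_i\varphi_i^*+a\Id$. This is trivial if $\|S\|\le a$, so suppose that $\|S\|>a$.

Set $\xi_i=(S+a\Id)^{-1/2}\varphi_i$ and $Z_i=\E\xi_i\xi_i^*-\xi_i\xi_i^*$. Since $\|\xi_i\|^2\le u$, we have $\lambda_{\max}(Z_i)\le u$, and we may take $W=uS(S+a\Id)^{-1}$. Then $u/2\le\|W\|\le u$ and $\tr(W)\le nu^2$. With $t=1/2$, the right side of \eqref{eq:bernstein} is at most $8nu\exp(-3/(28u))\le\eta$. On the complementary event, $S-\sum_i\varphi_i\varphi_i^*\preceq(S+a\Id)/2$, which is the required inequality.
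\end{proof}

The next proposition is a Bernstein inequality for leave-one-out sums. Its proof adapts the exchangeable-pair method of \citet{C07}, with a truncated exponential to allow for an exceptional set.

\begin{proposition}
\label{prop:concentration}
Let $X\sim\mu^n$, and let $\ell_1,\dots,\ell_n:\Omega^n\to[0,b]$ be measurable. Put $H=\sum_i\ell_i$ and $U=\sum_i\int\ell_i\,d\mu(x_i)$. Let $\cG\subseteq\Omega^n$ have probability at least $1-\eta$. Suppose that $H$ and $U$ each change by at most $b$ between any two elements of $\cG$ that differ in one coordinate. Then for $t\ge1$, with probability at least $1-2n(e^{-t}+n\eta)$,
\[
|H-U|\le11\big(\sqrt{btH}+bt\big).
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1]$, and let $Z$ be either $H-(1+\varepsilon)U$ or $U-(1+\varepsilon)H$. Define $\theta$ by $e^{3b\theta}=1+\varepsilon$, so that $\varepsilon/5\le b\theta\le1/2$. Put $\psi=\exp(\min\{\theta Z,t\})$.

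Let $X^i$ be $X$ with $x_i$ replaced by an independent copy. Then
\[
\E[H\psi]=\sum_i\E\big[\ell_i(X^i)\psi(X^i)\big],\qquad\E[U\psi]=\sum_i\E\big[\ell_i(X^i)\psi(X)\big].
\]
If $X$ and $X^i$ both lie in $\cG$, then $|Z(X)-Z(X^i)|\le3b$, so $\psi(X)$ and $\psi(X^i)$ agree within a factor $1+\varepsilon$. The remaining event has probability at most $2\eta$, and each integrand lies in $[0,be^t]$. For either choice of $Z$ we conclude that
\[
\E[Z\psi]\le2nb\eta e^t .
\]
On the other hand, $Z\psi\ge-1/\theta$ everywhere, and $Z\psi\ge e^t/\theta$ when $\theta Z\ge t$. Hence
\[
\PP(Z\ge5bt/\varepsilon)\le\PP(\theta Z\ge t)\le e^{-t}+2nb\theta\eta\le e^{-t}+n\eta .
\]

Take a union bound over the two choices of $Z$ and over $\varepsilon\in\{1,2^{-1},\dots,2^{1-n}\}$. With the stated probability, $|H-U|\le\varepsilon H+5bt/\varepsilon$ for all these $\varepsilon$. Since $H\le nb$, the number $\varepsilon_*=\min\{1,\sqrt{bt/H}\}$ is at least $n^{-1/2}$. So the grid contains some $\varepsilon\in[\varepsilon_*/2,\varepsilon_*]$, and this choice gives the claim.
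\end{proof}

\section{Lemmas and Corollaries}
\label{app:lemmas}

The following lemma is classical polynomial extrapolation from Chebyshev nodes.

\begin{lemma}
\label{lem:chebyshev}
For $1\le l\le m$, let $\vartheta_l=(2l-1)\pi/(4m)$, $u_l=\sin^2\vartheta_l$ and $c_l=(-1)^{l-1}m^{-1}\cot\vartheta_l$. Then $l^2/(4m^2)\le u_l\le1$ and $|c_l|\le2/l$. Moreover, for every $s\ge1/2$,
\[
0\le\frac1s-\sum_{l=1}^m\frac{c_l}{s+u_l}\le\frac{(2/3)^m}{s}.
\]
\end{lemma}

\begin{proof}
The bounds on $u_l$ and $c_l$ follow from $\sin\vartheta\ge2\vartheta/\pi$ and $\cot\vartheta\le1/\vartheta$ on $(0,\pi/2]$. Let $P$ be the polynomial of degree $m$ with $P(\sin^2\vartheta)=\cos(2m\vartheta)$. Its zeros are the $u_l$, and $P(0)=1$. Differentiating in $\vartheta$ gives $u_lP'(u_l)=-1/c_l$. Partial fractions therefore yield
\[
\frac1s-\sum_l\frac{c_l}{s+u_l}=\frac1{sP(-s)}=\frac1s\prod_l\frac{u_l}{s+u_l}.
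\]
Each factor in the last product lies in $(0,2/3]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
The second expression in \eqref{eq:N} shows that $\cN(B+B')\le2\cN(B)+2\cN(B')$.

For the upper bound, let $D$ be diagonal, and let $D'$ be the diagonal matrix with entries $\max\{D_{ii},\hg\}$. The matrix $D'-D$ is supported on $I=\{i:D_{ii}<\hg\}$, and the principal submatrices on $I$ satisfy $0\preceq(D'-D)_I\preceq(\KK-D)_I$. Hence $s_j(D'-D)\le s_j(\KK-D)$ for all $j$, and
\[
\cN\big((\KK-D')/\hg\big)\le4\,\cN\big((\KK-D)/\hg\big).
\]
Both $A$ and $D'^{-1}$ lie between $0$ and $\Id/\hg$, and $A-D'^{-1}=A(D'-\KK)D'^{-1}$. Therefore
\[
s_j(A-D'^{-1})\le\hg^{-1}\min\{1,s_j(\KK-D')/\hg\}.
\]
Since $A_{ii}\ge1/\KK_{ii}\ge1/M$, we obtain
\[
n\hv\le M^2\|A-D'^{-1}\|_F^2\le4\kappa^2\cN\big((\KK-D)/\hg\big).
\]

For the lower bound, take $D=\diag(1/A_{ii})\preceq M\Id$ and $G=D^{1/2}AD^{1/2}$. The matrix $G$ has unit diagonal. By the inequality between arithmetic and geometric means,
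\[
\|G-\Id\|_F^2=\sum_{i\ne j}\frac{A_{ij}^2}{A_{ii}A_{jj}}\le n\hv .
\]
We have $\KK-D=D^{1/2}(G^{-1}-\Id)D^{1/2}$, and $\min\{1,|1/\nu-1|\}\le2|\nu-1|$ for all $\nu>0$. Consequently
\[
n\Psi\le\kappa^2\cN(G^{-1}-\Id)\le4\kappa^2\|G-\Id\|_F^2\le4\kappa^2n\hv .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:bias} gives $\bB\to0$, and Theorem~\ref{thm:variance} gives $\sqrt{\bV}-\sigma\sqrt{\hv}\to0$, both in probability. So $\cR\to0$ exactly when $\hv\to0$. Now apply Proposition~\ref{prop:spectral}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:inner} and~\ref{cor:population}]
By \eqref{eq:root} and Proposition~\ref{prop:spectral}, with probability at least $1-\delta$,
\[
\cR\le2\sigma^2\hv+2\epsilon_n\le8\sigma^2\kappa^2\Psi+2\epsilon_n .
\]

For Corollary~\ref{cor:inner}, write $\KK=D+h(0)11^*+\beta XX^*/d+E$, where $D$ is diagonal and $E$ has zero diagonal. Then $E_{ij}=h(t_{ij})-h(0)-\beta t_{ij}$ for $i\ne j$, and \eqref{eq:N} gives
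\[
n\Psi\le1+2\,\cN\Big(\frac{\beta XX^*}{d\hg}\Big)+\frac{2\|E\|_F^2}{\hg^2}.
\]

For Corollary~\ref{cor:population}, let $e_j$ be orthonormal eigenfunctions of the integral operator. Write $\KK=D+\sum_{j\le k}t_je_j(X)e_j(X)^*+E$, again with $D$ diagonal and $E$ of zero diagonal. Then $n\Psi\le k+\|E\|_F^2/\hg^2$. Each off-diagonal entry of $E$ has second moment $\sum_{j>k}t_j^2$. By Markov's inequality, $\|E\|_F^2\le\delta^{-1}n^2\sum_{j>k}t_j^2$ with probability at least $1-\delta$.
\end{proof}

\end{document}
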